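\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Lie}{\mathcal{L}}
\newcommand{\vol}{\mathrm{vol}}
\numberwithin{equation}{section}

\begin{document}
\title{Quasi-Einstein rigidity and the weighted Bianchi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Colling and Dunajski
(Theorem 1.1) that a closed non-gradient quasi-Einstein $n$-manifold with
$m\geq 2$ or $m\leq 2-n$ has a continuous symmetry. Integrating the Bianchi
identity for the Bakry--\'Emery tensor shows that the Lie derivatives of two
conformally related metrics along the candidate symmetry are orthogonal. This
holds for every $m$, and replaces both the long tensor identities and the
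Einstein--Weyl theory used previously.
\end{abstract}

\maketitle

\section{Introduction}
Let $(M,g)$ be a Riemannian $n$-manifold, and let $X$ be a vector field on $M$
with dual 1-form $X^\flat$. The triple $(M,g,X)$ is called quasi-Einstein if,
for some constants $m\neq 0$ and $\lambda$,
\begin{equation}\label{QEE}
\mathrm{Ric}(g)=\frac1m X^\flat\otimes X^\flat-\frac12\Lie_Xg+\lambda g.
\end{equation}
Two values of $m$ in these quasi-Einstein equations (QEE) will stand out below:
$m=2$, which governs cross-sections of vacuum extremal horizons, and $m=2-n$,
which belongs to Einstein--Weyl geometry. In both settings compactness forces a
symmetry, by the work of Dunajski and Lucietti \cite{DL23} and of Tod \cite{T92}
respectively. Colling and Dunajski showed that each of the two values is the
endpoint of a half-line on which this phenomenon persists.

\begin{theorem}[{\cite[Theorem 1.1]{CD25}}]\label{main}
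Suppose that $(M,g,X)$ solves \eqref{QEE}, where $M$ is closed and $X$ is not a
gradient. If $m\geq2$ or $m\leq 2-n$, then $g$ has a Killing vector field
$K\not\equiv0$ with $[K,X]=0$.
\end{theorem}

The proof in \cite{CD25} combines three separate arguments. On the open
half-lines it uses a tensor identity \cite[Lemma 2.1, Proposition 2.2]{CD25}
whose verification takes up an appendix and which is singular at $m=2$. For
$m=2-n$ it passes to the associated Weyl structure and invokes Tod's theorem.
For $m=2$ it relies on another long identity from \cite{DL23}, with $[K,X]=0$
established in general in \cite{CDKL24}. The horizon case has been simplified by
Kami\'nski and Lewandowski \cite{KL24}, and Kami\'nski and Szereszewski
\cite{KS26} have recently derived it from the Raychaudhuri equation in the
near-horizon spacetime.

Our aim is to prove the whole of Theorem \ref{main} without any of these
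results. In Section \ref{secorth} we establish the following relation, in which
$m$ is unrestricted.

\begin{prop}\label{orth}
Suppose that $(M,g,X)$ solves \eqref{QEE}, where $M$ is closed. There is a
smooth function $v>0$ such that the vector field $K=v^2X+mv\nabla v$ satisfies
$\mathrm{div}(v^{m-2}K)=0$ and
\begin{equation}\label{orthid}
\int_M\big\langle \Lie_Kg,\;\Lie_K(v^{-2}g)\big\rangle\,v^m\,\vol_g=0.
\end{equation}
\end{prop}

The hypothesis on $m$ in Theorem \ref{main} makes the integrand a sum of
squares, which settles the open half-lines at once. At $m=2$ the relation forces
the first Lie derivative to vanish, and at $m=2-n$ the second. In these two
cases a few lines using the trace of the QEE finish the proof, as we show in
Section \ref{seckill}.

The vector field $K$ is, up to a constant factor, that of
\cite{DL23,C24,CD25}, where the function $\Gamma=v^2$ is used, and for $m\neq2$
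the relation \eqref{orthid} is equivalent to the integral formula of
\cite[Section 2.1]{CD25}. What is new here is its derivation. In terms of $v$,
the part of the QEE not involving $K$ is the \emph{gradient} quasi-Einstein
tensor. The divergence of this tensor is known to be simple \cite{KK03,C12}, and
the terms containing $K$ never have to be differentiated. The final step at the
two endpoints adapts arguments from \cite{CDKL24,KL24} and
\cite[Lemma 3.4]{CD25}. All borrowed ingredients are proved in full, including a
standard elliptic lemma which is left to Appendix \ref{app}.

\section{The orthogonality relation}\label{secorth}
We may assume that $M$ is connected, since the construction can be carried out
on each component. Integrals are taken with respect to the Riemannian density,
so $M$ need not be orientable. Indices are abstract,
$\Delta=\nabla^a\nabla_a$, and $R$ is the scalar curvature.

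\subsection{The Ansatz}
As in \cite{T92,DL23,CD25}, we start from a fact which is independent of the
QEE.

\begin{lemma}\label{density}
For any vector field $X$ on a closed Riemannian manifold there is a smooth
function $\Psi>0$ such that $\mathrm{div}(\Psi X+\nabla\Psi)=0$.
\end{lemma}

\noindent Set
\[
v=\Psi^{1/m},\qquad K=v^2X+mv\nabla v,\qquad
\sigma_{ab}=\nabla_{(a}K_{b)},\qquad u=K(\log v),\qquad g_0=v^{-2}g,
\]
so that
\begin{equation}\label{lie}
\Lie_Kg=2\sigma,\qquad \Lie_Kg_0=2v^{-2}(\sigma-ug).
\end{equation}
The vector field $v^{m-2}K=\Psi X+\nabla\Psi$ is divergence-free. Therefore
\begin{equation}\label{divfree}
\mathrm{tr}\,\sigma=(2-m)u,\qquad\text{and}\qquad
\int_MK(f)\,v^{m-2}\,\vol_g=0\quad\text{for all }f\in C^\infty(M).
\end{equation}
From $X=v^{-2}K-mv^{-1}\nabla v$ we get
\begin{align*}
\tfrac1mX_aX_b&=\tfrac1m v^{-4}K_aK_b
-2v^{-3}K_{(a}\nabla_{b)}v+mv^{-2}\nabla_av\nabla_bv,\\
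\nabla_{(a}X_{b)}&=v^{-2}\sigma_{ab}-mv^{-1}\nabla_a\nabla_bv
-2v^{-3}K_{(a}\nabla_{b)}v+mv^{-2}\nabla_av\nabla_bv.
\end{align*}
The last two terms cancel on subtraction, and the QEE become
\begin{equation}\label{QEEv}
E_{ab}=\tfrac1m v^{-4}K_aK_b-v^{-2}\sigma_{ab},\qquad\text{where}\quad
E_{ab}:=R_{ab}-mv^{-1}\nabla_a\nabla_bv-\lambda g_{ab}.
\end{equation}

\subsection{Weighted Bianchi identity}
The tensor $E+\lambda g$ is the Bakry--\'Emery Ricci tensor of the measure
$v^m\vol_g$. The next lemma is a form of its Bianchi identity, as given by Case
\cite[Section 4.1]{C12}. For $E=0$ it yields the first integral of Kim and Kim
\cite{KK03}.

\begin{lemma}\label{bianchi}
For any metric $g$ and any function $v>0$, the tensor $E$ satisfies
\begin{equation}\label{wb}
2v^{2-m}\nabla^a(v^mE_{ab})+2v(\mathrm{tr}\,E)\nabla_bv=\nabla_bS,
\end{equation}
where $S=v^2R-2mv\Delta v-m(m-1)|\nabla v|^2-(m+n)\lambda v^2$.
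\end{lemma}

\begin{proof}
Take the divergence of
$v^mE_{ab}=v^mR_{ab}-mv^{m-1}\nabla_a\nabla_bv-\lambda v^mg_{ab}$, using
$\nabla^aR_{ab}=\frac12\nabla_bR$ and
$\nabla^a\nabla_a\nabla_bv=\nabla_b\Delta v+R_{ab}\nabla^av$. The two terms
containing $R_{ab}\nabla^av$ cancel, which gives the first line of
\begin{align*}
2v^{2-m}\nabla^a(v^mE_{ab})&=v^2\nabla_bR-2mv\nabla_b\Delta v
-m(m-1)\nabla_b|\nabla v|^2-m\lambda\nabla_b(v^2),\\
2v(\mathrm{tr}\,E)\nabla_bv&=R\,\nabla_b(v^2)-2m(\Delta v)\nabla_bv
-n\lambda\nabla_b(v^2).
\end{align*}
The second line follows from the definition of $E$, and the two lines add up to
$\nabla_bS$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{orth}]
Contract \eqref{wb} with $v^{m-2}K^b$ and integrate. The right-hand side gives
zero by \eqref{divfree}. After an integration by parts in the first term we find
\[
0=2\int_M\langle E,\sigma-ug\rangle\,v^m\,\vol_g
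=\int_M\langle E,\Lie_Kg_0\rangle\,v^{m+2}\,\vol_g.
\]
Inserting the QEE in the form \eqref{QEEv}, this reads
\[
\int_M\langle\sigma,\Lie_Kg_0\rangle\,v^m\,\vol_g
=\frac1m\int_M(\Lie_Kg_0)(K,K)\,v^{m-2}\,\vol_g.
\]
Since $[K,K]=0$ we have $(\Lie_Kg_0)(K,K)=K\big(g_0(K,K)\big)$, so the last
integral also vanishes by \eqref{divfree}.
\end{proof}

\section{The Killing vector}\label{seckill}
Apart from Proposition \ref{orth} we shall only need the trace of \eqref{QEEv},
which by \eqref{divfree} is
\begin{equation}\label{trace}
R-mv^{-1}\Delta v-n\lambda=\tfrac1m v^{-4}|K|^2+(m-2)v^{-2}u.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma^\circ$ be the trace-free part of $\sigma$. By \eqref{divfree},
\begin{equation}\label{split}
\sigma=\sigma^\circ-\frac{m-2}{n}\,ug,\qquad
\sigma-ug=\sigma^\circ-\frac{m+n-2}{n}\,ug.
\end{equation}
Together with \eqref{lie}, this turns \eqref{orthid} into
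\begin{equation}\label{squares}
\int_M\Big(|\sigma^\circ|^2+\frac{(m-2)(m+n-2)}{n}\,u^2\Big)v^{m-2}\,\vol_g=0.
\end{equation}
The hypothesis on $m$ says exactly that $(m-2)(m+n-2)\geq0$. Hence
$\sigma^\circ=0$.

It now suffices to show that $u=0$. Indeed, $K$ then preserves both $g$ and $v$,
and so it preserves $X=v^{-2}K-m\nabla\log v$. The same formula shows that
$K\not\equiv0$, as $X$ is not a gradient. If $m>2$ or $m<2-n$, then $u=0$ by
\eqref{squares}. This leaves the two endpoints.

\smallskip\noindent\emph{The endpoint $m=2$.}
By \eqref{split}, $K$ is a Killing vector of $g$. It therefore annihilates $R$
and $|K|^2$, and commutes with $\Delta$. As $K(v)=uv$, we have
\[
K(v^{-1}\Delta v)=v^{-1}\big(\Delta(uv)-u\Delta v\big)
=v^{-2}\,\mathrm{div}(v^2\nabla u).
\]
Applying $K$ to \eqref{trace} thus gives
$\mathrm{div}(v^2\nabla u)=v^{-2}|K|^2u$. We multiply by $u$ and integrate:
\[
\int_M\big(v^2|\nabla u|^2+v^{-2}|K|^2u^2\big)\vol_g=0.
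\]
So $u=0$ wherever $K\neq0$, while $u=K(\log v)$ vanishes trivially where $K=0$.

\smallskip\noindent\emph{The endpoint $m=2-n$.}
By \eqref{split} and \eqref{lie}, $K$ is a Killing vector of $g_0=v^{-2}g$. Put
$\phi=\log v$. The scalar curvature and Laplacian of $g_0$ obey the usual
conformal rescaling formulae
\[
R_0=v^2R+2(n-1)v\Delta v-n(n-1)|\nabla v|^2,\qquad
\Delta_0\phi=v\Delta v-(n-1)|\nabla v|^2.
\]
Hence $v^2R-mv\Delta v=R_0-n\Delta_0\phi$, and \eqref{trace} multiplied by
$v^2/n$ becomes
\[
u=\Delta_0\phi+\lambda e^{2\phi}+F,\qquad\text{where}\quad
F=\tfrac1n\big(\tfrac1m g_0(K,K)-R_0\big)\quad\text{satisfies}\quad K(F)=0.
\]
Multiply by $u=K(\phi)$ and integrate by parts with respect to $g_0$. Since $K$
preserves $g_0$, we have
$\langle\mathrm{d}u,\mathrm{d}\phi\rangle_{g_0}
=\frac12K\big(|\mathrm{d}\phi|^2_{g_0}\big)$, and so
\[
\int_Mu^2\,\vol_{g_0}=\int_MK\Big(-\tfrac12|\mathrm{d}\phi|_{g_0}^2
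+\tfrac12\lambda e^{2\phi}+F\phi\Big)\vol_{g_0}.
\]
The right-hand side is zero because $K$ preserves $\vol_{g_0}$. Thus $u=0$.
\end{proof}

For $2-n<m<2$ the identity \eqref{squares} still holds, but its two terms have
opposite signs, and we make no claim about Killing vectors in that range.

\appendix

\section{Proof of Lemma \ref{density}}\label{app}
This lemma is well known (see \cite{T92} or \cite[Lemma 2.2]{DL23}). We recall a
standard proof, which uses only the Fredholm alternative and the strong maximum
principle.

\begin{proof}[Proof of Lemma \ref{density}]
Let $M$ be connected. The elliptic operator $Pf=\Delta f-X(f)$ has the same
principal symbol as $\Delta$, and hence index zero. Its kernel consists of the
constants, by the strong maximum principle. The kernel of the adjoint
$P^*\Psi=\mathrm{div}(\Psi X+\nabla\Psi)$ is therefore spanned by a single
smooth function $\Psi\not\equiv0$, and every smooth function $L^2$-orthogonal to
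$\Psi$ is of the form $Pf$.

If $\Psi$ took both signs, it would be orthogonal to some strictly positive
smooth function. We would then have $Pf>0$ everywhere for some $f$, which is
impossible at a maximum of $f$. So we may take $\Psi\geq0$. For non-negative
solutions the strong maximum principle holds whatever the sign of the zeroth
order coefficient, and applied to $P^*\Psi=0$ it gives $\Psi>0$.
\end{proof}

\end{document}
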